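\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\pt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\Li}{L^\infty(\Omega)}
\newcommand{\head}[1]{\medskip\noindent{\sc #1:}\ }
\newcommand{\step}[1]{\medskip\noindent\underline{\sc Step #1:}\ }

\begin{document}

\begin{center}
{\LARGE\bf Convergence to a single steady state\\[1mm] in Podio-Guidugli's model\\[2mm] of phase segregation}\\[6mm]
{\small {\bf Key words:} Nonstandard viscous Cahn--Hilliard system, singular potentials, nonlocal operators, long-time behavior, \L ojasiewicz--Simon inequality.\\[1mm]
{\bf AMS (MOS) Subject Classification:} 35B40, 35K55, 74A15.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study the long-time behavior of the viscous phase segregation model of Podio-Guidugli in three space dimensions. For the local model, the $\omega$-limit set of a trajectory is known to consist of steady states, but it has remained open whether it is a single point. We prove that it is one for analytic nonlinearities, including the logarithmic potential. We also give a rate of convergence and show that the limiting chemical potential is strictly positive. The same results hold for the nonlocal model with a convex potential. Finally, we prove that every trajectory converges in the model with a double-well potential and no interfacial energy, where the order parameter is not smoothed in space.
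\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, open set with smooth boundary $\Gamma$. This paper is concerned with the behavior as $t\to\infty$ of the solutions to
\begin{align}
&(\varepsilon+2g(\rho))\,\pt\mu+\mu\,g'(\rho)\,\pt\rho-\Delta\mu=0 &&\text{in }\Omega\times(0,\infty),\label{s1}\\
&\pt\rho-\sigma\Delta\rho+B[\rho]+F'(\rho)=\mu\,g'(\rho) &&\text{in }\Omega\times(0,\infty),\label{s2}\\
&\partial_{\bf n}\mu=\sigma\,\partial_{\bf n}\rho=0 &&\text{on }\Gamma\times(0,\infty),\label{s3}\\
&\mu(0)=\mu_0,\quad \rho(0)=\rho_0 &&\text{in }\Omega.\label{s4}
\end{align}
Here $\varepsilon,\sigma\ge0$ are constants, $\rho\in(0,1)$ is an order parameter, $\mu\ge0$ is the chemical potential, and $B$ is an integral operator describing long-range interactions. The standard choices of the nonlinearities are $g(r)=r$ and
\begin{equation}\label{log}
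F(r)=r\log r+(1-r)\log(1-r)+c_0\,r(1-r),\qquad c_0\ge0 .
\end{equation}
This potential has two wells if $c_0>2$.

The system goes back to Podio-Guidugli's theory of atomic rearrangement on a lattice \cite{PG}. Three versions have been analyzed. The \emph{local} model, with $\sigma>0$ and $B=0$, was introduced in \cite{CGPS}. The model \emph{without interfacial energy}, with $\sigma=0$ and $B=0$, was obtained as a singular limit in \cite{CGKS}. The \emph{nonlocal} model, with $\sigma=0$ and $B\ne0$, was studied in \cite{CGS1,CGS2}.

Colli, Gilardi, Podio-Guidugli and Sprekels \cite{CGPS} proved for the local model that the $\omega$-limit set of a trajectory, taken in the weak topology of $L^2(\Omega)\times H^1(\Omega)$, is nonempty, compact and connected, and consists of steady states. Results of the same kind are available for $\varepsilon=0$ \cite{CGPS2} and for dynamic boundary conditions \cite{CGS3}. Since the steady states are not isolated, these theorems do not decide whether a trajectory converges, or even whether $\mu$ does. To our knowledge, this question has not been answered for any version of the model, and there are no long-time results for $\sigma=0$.

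We prove that every solution converges to a single steady state, whose chemical potential is a strictly positive constant, in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma>0$, with no convexity assumption on $F$;
\item[(ii)] $\sigma=0$, $F''>0$ and $g''\le0$;
\item[(iii)] $\sigma=0$, $B=0$, and $F$ is a double-well potential in the sense of {\bf (A6)} below.
\end{itemize}
The functions $F$ and $g$ are assumed to be real analytic in $(0,1)$. In the first two cases we also obtain a rate.

For the classical Cahn--Hilliard equation and its nonlocal variants, convergence follows from Simon's extension \cite{Si} of the \L ojasiewicz inequality \cite{Lo}; see \cite{RH,AW,FIP,GG}. There, the conserved mass fixes the constraint under which the limit is a critical point of the energy. In \cite{FS}, the conserved energy of the Penrose--Fife system plays a similar role. For \eqref{s1}--\eqref{s4}, mass is not conserved, and the natural Lyapunov functional is affine in $\mu$. We use instead the decreasing quantity $Z=\iO(\varepsilon+2g(\rho))\mu^2$. We show that its limit $Z_\infty$ is positive, and that the dynamics is asymptotically governed by the functional
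\[
\Phi(\rho)=E(\rho)-\Bigl(Z_\infty\iO(\varepsilon+2g(\rho))\Bigr)^{1/2},
\]
where $E$ is the free energy. The remainder $Z(t)-Z_\infty$ is not controlled by the dissipation at time $t$. We absorb it by means of the concavity of the square root.

Case (iii) needs a different argument, because compactness of the trajectory is not known in advance. Its counterpart in the classical theory was treated under nondegeneracy conditions by Andrews and Ball \cite{AB}, Novick-Cohen and Pego \cite{NP}, and Ball and \c Seng\"ul \cite{BS}. Park and Pego \cite{PP} showed that convergence can fail for the mass-conserving equation $u_t=-f(u)+\int_0^1 f(u)\,dx$, even if $f$ is a cubic polynomial. We follow the Andrews--Ball approach and show that, in the present model, the relevant nondegeneracy condition holds automatically for double-well potentials.

Section 2 contains the assumptions and the estimates on the whole half-line. In Section 3 we construct a Lyapunov functional and prove a gradient inequality for $\Phi$. The convergence theorems are stated and proved in Section 4.

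We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_{\bf n}v=0\}$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $H$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We put
\[
Q_T=\Omega\times(0,T),\qquad Q(\tau,s)=\Omega\times(\tau-s,\tau+1).
\]
The letter $c$ denotes positive constants that may depend on the solution under consideration, but not on time. We will use the inequalities
\begin{gather}
\|v\|_3\le c\,\|v\|^{1/2}\|v\|_V^{1/2},\qquad \|v-\bar v\|\le c\,\|\nabla v\|_{6/5},\label{sob}\\
\|v\|_{L^{10/3}(\Omega\times J)}^2\le c\,\Bigl(\sup_{t\in J}\|v(t)\|^2+\int_J\|\nabla v\|^2\,dt\Bigr),\label{par}
\end{gather}
where $\bar v$ is the mean value of $v$ and $J$ is an interval of length $2$.

\section{Problem statement and global estimates}

The following assumptions are in force throughout.

\medskip\noindent{\bf (A1)} $F=F_1+F_2$, where $F_2\in C^1[0,1]$, $F_1\in C^2(0,1)$ is convex, $F_1'(0+)=-\infty$ and $F_1'(1-)=+\infty$.

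\smallskip\noindent{\bf (A2)} $g\in C^1[0,1]$ is nonnegative and $\varepsilon\ge0$. If $\varepsilon=0$, then $g'\ge0$, and $g>0$ on $(0,1]$.

\smallskip\noindent{\bf (A3)} $F$ and $g$ are real analytic in $(0,1)$.

\smallskip\noindent{\bf (A4)} $\sigma\ge0$ and $B[v]=Kv+b$, where $b\in C^0(\overline\Omega)$ and $K:H\to C^0(\overline\Omega)$ is linear, compact, and symmetric in $H$.

\smallskip\noindent{\bf (A5)} $\mu_0\in V\cap\Li$, $\mu_0\ge0$, $\mu_0\not\equiv0$, and $0<\inf\rho_0\le\sup\rho_0<1$.

\medskip
Let $D=W$ if $\sigma>0$, and $D=H$ if $\sigma=0$. By a \emph{solution} we mean a pair $(\mu,\rho)$ that satisfies \eqref{s1}--\eqref{s4} almost everywhere and, for every $T>0$,
\begin{align}
&\mu\in H^1(0,T;H)\cap L^2(0,T;W)\cap L^\infty(Q_T),\qquad \mu\ge0,\label{r1}\\
&\rho\in W^{1,\infty}(0,T;H)\cap L^\infty(0,T;D),\quad 0<\rho<1,\quad F'(\rho)\in L^2(Q_T).\label{r2}
\end{align}
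A \emph{steady state} is a pair $(\mu_s,\rho_s)$, where $\mu_s\ge0$ is a constant and $\rho_s\in D$ takes values in a compact subset of $(0,1)$, such that
\[
-\sigma\Delta\rho_s+B[\rho_s]+F'(\rho_s)=\mu_s\,g'(\rho_s).
\]

\head{Remark 1} Assumption {\bf (A4)} allows $Kv(x)=\iO k(|x-y|)v(y)\,dy$ with $k$ continuous on $(0,\infty)$ and $|k(r)|\le c\,r^{-\alpha}$ for some $\alpha<3/2$. In particular, it covers the Newtonian kernel.

\head{Remark 2} Our theorems apply to every solution in the class \eqref{r1}--\eqref{r2}, and the proofs use neither existence nor uniqueness. Such solutions are constructed in \cite[Sect.~2]{CGPS} for $\sigma=1$, $\varepsilon>0$, $B=0$, $g(r)=r$, bounded $F_2''$ and $\rho_0\in W$. For $\sigma=0$ and $\varepsilon=1$ they are provided by \cite[Thm.~2.1]{CGS2} with zero control. That theorem requires $F_2,g\in C^3[0,1]$, $g$ concave, $\mu_0\in W$ and $\rho_0\in V$, and it admits both $B=0$ and the Newtonian kernel.

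\medskip
From now on we fix a solution. We set $a(r)=\varepsilon+2g(r)$ and
\[
E(v)=\frac\sigma2\|\nabla v\|^2+\frac12(Kv,v)+\iO\bigl(bv+F(v)\bigr),\qquad G(v)=\iO a(v),
\]
where the gradient term is omitted if $\sigma=0$. We abbreviate $a(\rho)$, $E(\rho(t))$ and $G(\rho(t))$ by $a$, $E$ and $G$, and define
\begin{equation}\label{defs}
Z=\iO a\mu^2,\quad M=\iO a\mu,\quad m=\frac MG,\quad Y=\iO a(\mu-m)^2=Z-Gm^2 .
\end{equation}

\head{Theorem 2.1} {\em Assume {\bf (A1)}--{\bf (A5)}. There are constants $\mu^*$, $\rho_*$, $\rho^*$ such that
\begin{equation}\label{bounds}
0\le\mu\le\mu^*,\qquad 0<\rho_*\le\rho\le\rho^*<1\qquad\text{a.e. in }\Omega\times(0,\infty).
\end{equation}
The functions $\|\pt\rho\|$, $\|\pt\mu\|$ and $\|\nabla\mu\|$ belong to $L^2(0,\infty)$, and
\begin{equation}\label{decay}
\|\pt\rho(t)\|+\|\nabla\mu(t)\|+\|\mu(t)-m(t)\|_\infty\to0\quad\text{as }t\to\infty .
\end{equation}
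Moreover, $Z$ is nonincreasing, and $Z_\infty:=\lim_{t\to\infty}Z(t)$ is strictly positive.}

\medskip
The proof uses the following local estimate, which we obtain by Moser's iteration \cite{Mo}.

\head{Lemma 2.2} {\em Let $Q=Q(\tau,1)$ and $J=(\tau-1,\tau+1)$. Suppose that $v\in H^1(J;H)\cap L^2(J;W)\cap L^\infty(Q)$ solves $a\,\pt v-\Delta v=\gamma v+f$, where
\[
0<a_*\le a\le a^*,\qquad \|\pt a\|_{L^3(Q)}+\|\gamma\|_{L^3(Q)}\le\Lambda .
\]
Then, with a constant $C$ depending only on $\Omega$, $a_*$, $a^*$ and $\Lambda$,}
\[
\|v\|_{L^\infty(Q(\tau,0))}\le C\bigl(\|v\|_{L^3(Q)}+\|f\|_{L^3(Q)}\bigr).
\]

\head{Proof} Let $k>\|f\|_{L^3(Q)}$ and $w=(v^2+k^2)^{1/2}$. For $j\ge0$, put $Q^j=Q(\tau,2^{-j})$ and $p=p_j=2(10/9)^j$. Let $\eta(t)$ increase linearly from $0$ at $\tau-2^{-j}$ to $1$ at $\tau-2^{-j-1}$, and be constant elsewhere. We test the equation by $p\,\eta^2w^{p-2}v$ and set $y=\eta\,w^{p/2}$. Since $\nabla v\cdot\nabla(w^{p-2}v)\ge(p-1)w^{p-2}|\nabla w|^2$, we obtain
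\[
\frac d{dt}\iO ay^2+2\|\nabla y\|^2\le\iO\eta\,\Bigl(|\pt a|+p|\gamma|+\frac pk|f|+2a|\eta'|\Bigr)w^p .
\]
By \eqref{par} and H\"older's inequality with exponents $3$ and $3/2$,
\[
\|w\|_{L^{5p/3}(Q^{j+1})}^p\le C\,2^j\,\|w\|_{L^{3p/2}(Q^j)}^p .
\]
Now $5p_j/3=3p_{j+1}/2$ and $\sum_j(j+1)/p_j<\infty$. Iteration therefore gives $\|w\|_{L^\infty(Q(\tau,0))}\le C\|w\|_{L^3(Q)}$. We conclude by letting $k\searrow\|f\|_{L^3(Q)}$.\qed

\head{Proof of Theorem 2.1} We proceed in six steps.

\step1 We start with the barrier argument used in \cite[proof of Thm.~2.1]{CGS2}. There is a constant $C_B$ such that $|B[v]|\le C_B$ whenever $0\le v\le1$. Suppose that $\mu\le k$ in $Q_T$. By {\bf (A1)}, we can choose $\rho_*\in(0,\inf\rho_0]$ and $\rho^*\in[\sup\rho_0,1)$ such that
\begin{equation}\label{barrier}
\begin{aligned}
F'&\le-C_B-k\max|g'|&&\text{on }(0,\rho_*],\\
F'&\ge C_B+k\max|g'|&&\text{on }[\rho^*,1).
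\end{aligned}
\end{equation}
Testing \eqref{s2} by $(\rho-\rho^*)^+$ and by $-(\rho_*-\rho)^+$ shows that $\rho_*\le\rho\le\rho^*$ in $Q_T$. By \eqref{r1}, $\rho$ is thus separated from $0$ and $1$ on every bounded time interval. This justifies the chain rules used below.

If $g'\ge0$, the lower barrier only requires $F'\le-C_B$, so it can be chosen independently of $k$ and $T$. Hence {\bf (A2)} implies in all cases that
\[
0<a_*\le a\le a^*\quad\text{in }\Omega\times(0,\infty).
\]
In particular, \eqref{sob} remains true if $\bar v$ is replaced by the weighted mean $G^{-1}\iO av$. It follows that
\begin{equation}\label{poinc}
\|\mu-m\|^2+Y\le c\,\|\nabla\mu\|^2 .
\end{equation}

\step2 Equation \eqref{s1} reads $a\,\pt\mu+\frac12\mu\,\pt a=\Delta\mu$. As in \cite{CGPS,CGS1}, multiplication by $2\mu$ turns the left-hand side into $\pt(a\mu^2)$. Integrating \eqref{s1} over $\Omega$ gives $M'=\iO\mu g'(\rho)\pt\rho$. Testing \eqref{s2} by $\pt\rho$ as well, we obtain the two balance laws
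\begin{equation}\label{balance}
Z'=-2\|\nabla\mu\|^2,\qquad (E-M)'=-\|\pt\rho\|^2 .
\end{equation}
The energy $E$ is bounded from below, and $0\le M\le(GZ)^{1/2}\le c$. Therefore
\begin{equation}\label{diss}
\sup_{t\ge0}\|\mu(t)\|^2+\int_0^\infty\bigl(\|\nabla\mu\|^2+\|\pt\rho\|^2\bigr)\,dt<\infty .
\end{equation}
From \eqref{sob} we also get $\|\mu\|_3^3\le c(1+\|\nabla\mu\|^2)$.

\step3 We now prove \eqref{bounds}. We may assume that $\beta:=F_1'$ vanishes at $1/2$. Then $\Psi(r)=\int_{1/2}^r\beta|\beta|$ satisfies $0\le\Psi\le\beta^2$. We test \eqref{s2} by $\beta(\rho)|\beta(\rho)|$. The Laplacian gives a nonnegative contribution, and Young's inequality yields
\[
\frac d{dt}\iO\Psi(\rho)+\iO\Psi(\rho)+\frac12\|\beta(\rho)\|_3^3\le c(1+\|\mu\|_3^3)\le c(1+\|\nabla\mu\|^2).
\]
By \eqref{diss}, $\iO\Psi(\rho)$ is bounded on $(0,\infty)$. Hence $\beta(\rho)$ is bounded in $L^3(Q(\tau,2))$, uniformly in $\tau\ge2$. By \eqref{s2}, so is $h:=\pt\rho-\sigma\Delta\rho$.

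For $1<q<\infty$ and $\tau\ge2$, we have
\begin{equation}\label{maxreg}
\|\pt\rho\|_{L^q(Q(\tau,1))}\le c_q\bigl(1+\|h\|_{L^q(Q(\tau,2))}\bigr).
\end{equation}
This is trivial if $\sigma=0$. If $\sigma>0$, it follows from the maximal $L^q$ regularity of the Neumann heat equation \cite{DHP}, applied to the product of the bounded function $\rho$ and a cutoff in time.

By \eqref{maxreg} with $q=3$, Lemma 2.2 applies to $v=\mu$ with $\gamma=-g'(\rho)\pt\rho$ and $f=0$, uniformly in $\tau\ge2$. Thus $\mu$ is bounded on $\Omega\times(2,\infty)$, and by \eqref{r1} it is bounded on $\Omega\times(0,\infty)$. Step 1 now gives \eqref{bounds}. In the sequel, $\rho_*$ and $\rho^*$ are chosen to satisfy \eqref{barrier} with $k=\mu^*$.

\step4 Testing \eqref{s1} by $\pt\mu$ and using \eqref{bounds}, we find that
\[
\frac d{dt}\|\nabla\mu\|^2+a_*\|\pt\mu\|^2\le c\,\|\pt\rho\|^2 .
\]
Therefore $\|\pt\mu\|\in L^2(0,\infty)$ and, for $t\ge1$,
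\begin{equation}\label{gradmu}
\|\nabla\mu(t)\|^2\le c\int_{t-1}^t\bigl(\|\nabla\mu\|^2+\|\pt\rho\|^2\bigr)\,ds .
\end{equation}

Let $\rho^\delta$ and $\mu^\delta$ be the forward difference quotients in time with step $\delta$. Since $F'$ and $g'$ are Lipschitz continuous on $[\rho_*,\rho^*]$, equation \eqref{s2} gives $\frac d{dt}\|\rho^\delta\|^2\le c(\|\rho^\delta\|^2+\|\mu^\delta\|^2)$. We integrate over $(s,t)$, average over $s\in(t-1,t)$, and let $\delta\searrow0$. This yields
\begin{equation}\label{rhot}
\|\pt\rho(t)\|^2\le c\int_{t-1}^\infty\bigl(\|\pt\rho\|^2+\|\pt\mu\|^2\bigr)\,ds
\end{equation}
for almost every $t\ge1$. As $\rho$ is weakly continuous with values in $D$, equation \eqref{s2} defines $\pt\rho(t)\in H$ for every $t$, and \eqref{rhot} holds for every $t\ge1$. Hence the first two terms in \eqref{decay} tend to zero. Together with \eqref{r2}, this also shows that $\|\pt\rho\|$ is bounded on $(0,\infty)$.

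\step5 Since $h$ is now bounded, \eqref{maxreg} gives a uniform bound for $\pt\rho$ in $L^4(Q(\tau,1))$. By interpolation with \eqref{diss}, $\|\pt\rho\|_{L^3(Q(\tau,1))}\to0$ as $\tau\to\infty$.

The function $v=\mu-m(\tau)$ is bounded. Its norm in $L^2(Q(\tau,1))$ tends to zero, by \eqref{poinc} and Step 4, and so does its norm in $L^3(Q(\tau,1))$. We apply Lemma 2.2 to $v$ with $\gamma=0$ and $f=-\mu g'(\rho)\pt\rho$. Since $\mu$ is continuous with values in $H$, we obtain $\|\mu(\tau)-m(\tau)\|_\infty\to0$. This completes the proof of \eqref{decay}.

\step6 It remains to show that $Z_\infty>0$. For $\delta>0$, let $y=(\mu+\delta)^{1/4}$ and $N=\iO ay^2$. From \eqref{s1},
\[
N'=4\|\nabla y\|^2+\frac34\iO y^2\,\pt a+\frac\delta4\iO y^{-2}\,\pt a .
\]
Since $G'=\iO\pt a$, the function $\widetilde N=G^{-3/4}N$ satisfies
\[
G^{3/4}\widetilde N'=4\|\nabla y\|^2+\frac34\iO\Bigl(y^2-\frac NG\Bigr)\pt a+\frac\delta4\iO y^{-2}\,\pt a .
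\]
The last term is bounded in modulus by $c\sqrt\delta$, because $\delta y^{-2}\le\sqrt\delta$. Moreover, $N/G$ is the weighted mean of $y^2$, so that \eqref{sob} gives
\[
\|y^2-N/G\|\le c\,\|y\|_3\|\nabla y\|\le c\bigl(\|y\|\,\|\nabla y\|+\|y\|^{1/2}\|\nabla y\|^{3/2}\bigr).
\]
By Young's inequality, the middle term is bounded in modulus by
\[
4\|\nabla y\|^2+c\bigl(\|\pt\rho\|^2+\|\pt\rho\|^4\bigr)\|y\|^2 .
\]
As $\|\pt\rho\|$ is bounded, we obtain $\widetilde N'\ge-c\|\pt\rho\|^2\widetilde N-c\sqrt\delta$, with $c$ independent of $\delta$. Hence
\[
\widetilde N(t)\ge\widetilde N(0)\exp\Bigl(-c\int_0^\infty\|\pt\rho\|^2\,ds\Bigr)-c\sqrt\delta\,t .
\]
Letting $\delta\searrow0$, we find that $\iO\mu(t)^{1/2}\ge c\iO\mu_0^{1/2}>0$ for every $t$. H\"older's inequality then shows that $Z_\infty>0$.\qed

\medskip
By \eqref{defs}, \eqref{decay} and \eqref{poinc}, we have in particular
\begin{equation}\label{constraint}
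m(t)^2\,G(\rho(t))\to Z_\infty>0\quad\text{as }t\to\infty .
\end{equation}

\section{A Lyapunov functional\\ and a gradient inequality}

Let $\mathcal O$ be the open set of all $v\in\Li$ whose essential range is a compact subset of $(0,1)$. For $v\in\mathcal O\cap D$, we put
\[
\Phi(v)=E(v)-\bigl(Z_\infty G(v)\bigr)^{1/2},\qquad \lambda(v)=\bigl(Z_\infty/G(v)\bigr)^{1/2}.
\]
The gradient of $\Phi$ with respect to the inner product of $H$ is
\[
\Phi'(v)=-\sigma\Delta v+B[v]+F'(v)-\lambda(v)\,g'(v).
\]
Thus $(\lambda(v),v)$ is a steady state whenever $\Phi'(v)=0$. We also introduce
\[
R=Z-Z_\infty,\qquad \kappa=\frac12\Bigl(\frac{a_*|\Omega|}{Z(0)}\Bigr)^{1/2},\qquad \mathcal H=E-M+\kappa R .
\]
By \eqref{balance}, $\mathcal H'=-d^2$, where $d=(\|\pt\rho\|^2+2\kappa\|\nabla\mu\|^2)^{1/2}$. Hence $\mathcal H$ has a finite limit $\mathcal H_\infty$, and
\begin{equation}\label{tail}
\mathcal T(t):=\mathcal H(t)-\mathcal H_\infty=\int_t^\infty d^2\,ds\ \ge\ \kappa R(t).
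\end{equation}

\head{Lemma 3.1} {\em Assume {\bf (A1)}--{\bf (A5)}. Then $\Phi(\rho(t))\to\mathcal H_\infty$ as $t\to\infty$, and
\begin{align}
&\mathcal T\le\Phi(\rho)-\mathcal H_\infty+c\,d^2,\label{upper}\\
&\|\mu-\lambda(\rho)\|+\|\Phi'(\rho)\|\le c\,(d+\mathcal T).\label{slope}
\end{align}}

\head{Proof} The first assertion follows from $R\to0$ and \eqref{constraint}, since $M=mG$. By the choice of $\kappa$,
\[
\sqrt{ZG}-\sqrt{Z_\infty G}=\frac{\sqrt G\,R}{\sqrt Z+\sqrt{Z_\infty}}\ge\kappa R .
\]
Moreover, $ZG-M^2=GY$ and $M\ge0$, so that
\[
\sqrt{ZG}-M=\frac{GY}{\sqrt{ZG}+M}\le\Bigl(\frac G{Z_\infty}\Bigr)^{1/2}Y .
\]
These two inequalities give $\mathcal H\le\Phi(\rho)+cY$, and \eqref{upper} follows from \eqref{poinc}.

Next, $G\,(m^2-\lambda(\rho)^2)=R-Y$, and $\lambda(\rho)$ is bounded away from zero. Hence $|m-\lambda(\rho)|\le c(R+Y)$. Since $Y$ is bounded, we have $Y\le c\,Y^{1/2}\le c\,d$. Together with \eqref{poinc} and \eqref{tail}, this bounds the first term in \eqref{slope}. For the second, we note that \eqref{s2} can be written as $\Phi'(\rho)=-\pt\rho+(\mu-\lambda(\rho))\,g'(\rho)$.\qed

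\medskip
The next lemma is proved by Simon's reduction to finite dimensions \cite{Si}. We give the details because $\Phi$ contains a nonlinear nonlocal term, and because we treat $\sigma>0$ and $\sigma=0$ together.

\head{Lemma 3.2} {\em Assume {\bf (A1)}--{\bf (A5)}. If $\sigma=0$, assume also that $F''>0$ and $g''\le0$ in $(0,1)$. Let $\rho_s\in\mathcal O\cap D$ satisfy $\Phi'(\rho_s)=0$. Then there are $\theta\in(0,1/2]$ and $\delta,C>0$ such that
\begin{equation}\label{LS}
|\Phi(v)-\Phi(\rho_s)|\le C\,\|\Phi'(v)\|^{1/(1-\theta)}
\end{equation}
for all $v\in\mathcal O\cap D$ with $\|v-\rho_s\|_\infty<\delta$ and $\|\Phi'(v)\|\le1$.}

\head{Proof} We write $\Phi'(v)=-\sigma\Delta v+\mathcal N(v)$. By {\bf (A3)}, the map $\mathcal N:\mathcal O\to\Li$ is analytic, and
\[
\mathcal N'(v)w=\bigl(F''(v)-\lambda(v)g''(v)\bigr)w+Kw+\frac{\lambda(v)}{G(v)}\,(g'(v),w)\,g'(v).
\]
This formula defines a bounded symmetric operator on $H$, which depends continuously on $v\in\mathcal O$ in the operator norm. Thus $L=-\sigma\Delta+\mathcal N'(\rho_s)$ is self-adjoint with domain $D$.

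If $\sigma>0$, then $L$ has compact resolvent, and we put $X_1=W$ and $X_0=H$. If $\sigma=0$, then $L$ is the sum of a multiplication by a bounded function with a positive lower bound and a compact operator from $H$ into $\Li$. In this case we put $X_1=X_0=\Li$. In both cases, $\ker L$ is a finite-dimensional subspace of $X_1$. If $P$ denotes the orthogonal projection onto $\ker L$, then $L+P$ is an isomorphism from $D$ onto $H$, and also from $X_1$ onto $X_0$.

By the analytic inverse function theorem, there is an analytic map $\psi$ from a neighborhood of $0$ in $\ker L$ into $X_1$ such that $\psi(0)=\rho_s$ and
\[
\Phi'(\psi(\xi))+P(\psi(\xi)-\rho_s)=\xi .
\]
The function $\phi=\Phi\circ\psi$ is real analytic on a finite-dimensional space. By the \L ojasiewicz inequality \cite{Lo}, there is some $\theta\in(0,1/2]$ such that, for $\xi$ near $0$,
\begin{equation}\label{fin}
|\phi(\xi)-\phi(0)|\le C\,|\nabla\phi(\xi)|^{1/(1-\theta)} .
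\end{equation}

Given $v$ as in the statement, let $\xi=P(v-\rho_s)$ and $\tilde v=\psi(\xi)$. Then $\|\tilde v-\rho_s\|_\infty\le C\delta$, and
\[
\Phi'(v)=\Phi'(v)-\Phi'(\tilde v)+P(v-\tilde v)=(L+P+S)(v-\tilde v),
\]
where $S=\int_0^1\mathcal N'(\tilde v+s(v-\tilde v))\,ds-\mathcal N'(\rho_s)$. For small $\delta$, the norm of $S$ as an operator on $H$ is small. Therefore $\|v-\tilde v\|_D\le C\|\Phi'(v)\|$.

It follows that $\|\Phi'(w)\|\le C\|\Phi'(v)\|$ for every $w$ on the segment joining $\tilde v$ and $v$. Consequently,
\[
|\Phi(v)-\phi(\xi)|\le C\|\Phi'(v)\|^2,\qquad |\nabla\phi(\xi)|\le C\|\Phi'(\tilde v)\|\le C\|\Phi'(v)\| .
\]
Since $1/(1-\theta)\le2$ and $\|\Phi'(v)\|\le1$, these estimates and \eqref{fin} imply \eqref{LS}.\qed

\section{Convergence to a single steady state}

We first treat the cases (i) and (ii) of the Introduction.

\head{Theorem 4.1} {\em Assume {\bf (A1)}--{\bf (A5)}. If $\sigma=0$, assume also that $F''>0$ and $g''\le0$ in $(0,1)$. Then, for every solution, there is a steady state $(\mu_\infty,\rho_\infty)$ with
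\[
\mu_\infty=\bigl(Z_\infty/G(\rho_\infty)\bigr)^{1/2}>0
\]
such that, as $t\to\infty$,
\[
\mu(t)\to\mu_\infty\ \text{ in }V\cap\Li,\qquad \rho(t)\to\rho_\infty\ \text{ in }D\cap\Li .
\]
Moreover, there are constants $C,\alpha>0$, depending on the solution, such that}
\begin{equation}\label{rate}
\|\mu(t)-\mu_\infty\|_V+\|\rho(t)-\rho_\infty\|\le C\,(1+t)^{-\alpha}\quad\text{\em for all }t\ge0 .
\end{equation}

\head{Proof} We divide the proof into three steps.

\step1 We claim that every sequence $t_n\to\infty$ has a subsequence along which $\rho(t_n)$ converges in $\Li$. If $\sigma>0$, then \eqref{s2}, \eqref{bounds} and \eqref{decay} show that $\rho(t)$ is bounded in $W$, which is compactly embedded in $\Li$.

Let $\sigma=0$. Passing to a subsequence, we may assume that $\rho(t_n)$ converges weakly in $H$ to some $\tilde\rho$, and that $m(t_n)\to\lambda_0\in[0,\mu^*]$. Fix $S>0$. By Theorem 2.1 and the compactness of $K$,
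\[
\mu(t_n-s)\to\lambda_0\quad\text{and}\quad B[\rho(t_n-s)]\to B[\tilde\rho]\quad\text{in }\Li,
\]
uniformly in $s\in[0,S]$.

The function $\gamma=F'-\lambda_0g'$ satisfies $\gamma'\ge\gamma_0>0$ on $[\rho_*,\rho^*]$. By \eqref{barrier}, we have $\gamma(\rho_*)\le-C_B$ and $\gamma(\rho^*)\ge C_B$. Thus $\rho_s=\gamma^{-1}(-B[\tilde\rho])$ is well defined and takes values in $[\rho_*,\rho^*]$. In $\Omega\times(t_n-S,t_n)$, equation \eqref{s2} becomes
\[
\pt(\rho-\rho_s)+\gamma(\rho)-\gamma(\rho_s)=e_n,\qquad\text{where }\sup|e_n|\to0 .
\]
This is an ordinary differential equation for almost every $x$. It gives
\[
\|\rho(t_n)-\rho_s\|_\infty\le e^{-\gamma_0S}+\gamma_0^{-1}\sup|e_n| .
\]
The claim follows on letting first $n\to\infty$ and then $S\to\infty$.

\step2 Let $\omega$ be the set of limit points of $\rho(t)$ in $\Li$ as $t\to\infty$. By Step 1, $\omega$ is a nonempty compact subset of $\mathcal O$, and the distance from $\rho(t)$ to $\omega$ tends to zero. By \eqref{slope} and \eqref{decay}, $\Phi'(\rho(t))\to0$ in $H$. Hence every sequence $\rho(t_n)$, with $t_n\to\infty$, that converges in $\Li$ also converges in $D$. Using Lemma 3.1, we see that $\Phi'=0$ and $\Phi=\mathcal H_\infty$ on $\omega$.

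We cover $\omega$ by finitely many of the balls given by Lemma 3.2, and let $\theta$ be the smallest of the corresponding exponents. For large $t$, we have $d\le1$, and \eqref{upper}, \eqref{LS} and \eqref{slope} yield
\[
\mathcal T\le c\,\|\Phi'(\rho)\|^{1/(1-\theta)}+c\,d^2\le c\,(d+\mathcal T)^{1/(1-\theta)} .
\]
That is, $\mathcal T^{1-\theta}\le c\,(d+\mathcal T)$. Since $\mathcal T\to0$ and $\theta>0$, the term $c\,\mathcal T$ can be absorbed by the left-hand side. Thus there is some $t_0$ such that
\begin{equation}\label{key}
\mathcal T(t)^{1-\theta}\le c\,d(t)\quad\text{for }t\ge t_0 .
\end{equation}

\step3 If $\mathcal T$ vanishes at some time, then $d=0$ afterwards. The solution is then stationary, by \eqref{s1}, and all the assertions follow. Otherwise, \eqref{key} gives $-(\mathcal T^\theta)'=\theta\,\mathcal T^{\theta-1}d^2\ge c\,d$, whence
\[
\int_t^\infty\|\pt\rho\|\,ds\le c\,\mathcal T(t)^\theta\quad\text{for }t\ge t_0 .
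\]
So $\rho(t)$ has a limit $\rho_\infty$ in $H$, and $\omega=\{\rho_\infty\}$. By Step 2, the convergence holds in $D\cap\Li$, and $(\mu_\infty,\rho_\infty)$ is a steady state for $\mu_\infty=\lambda(\rho_\infty)$. The convergence of $\mu$ follows from \eqref{decay} and \eqref{constraint}.

Finally, the proof of Lemma 3.1 shows that $\|\mu-\lambda(\rho)\|_V\le c(\|\nabla\mu\|+\mathcal T)$. Also, $|\lambda(\rho)-\mu_\infty|\le c\|\rho-\rho_\infty\|$. Together with \eqref{gradmu}, these estimates give
\[
\|\mu(t)-\mu_\infty\|_V+\|\rho(t)-\rho_\infty\|\le c\,\mathcal T(t-1)^\theta\quad\text{for }t\ge t_0+1 .
\]
By \eqref{key}, $\mathcal T'\le-c\,\mathcal T^{2-2\theta}$. This proves \eqref{rate} with $\alpha=\theta/(1-2\theta)$ if $\theta<1/2$. If $\theta=1/2$, the decay is exponential.\qed

\medskip
We turn to case (iii), for which we make the following assumption.

\medskip\noindent{\bf (A6)} $g'>0$ in $(0,1)$, and every critical point of $\varphi:=F'/g'$ at which $\varphi$ is positive is a local maximum point of $\varphi$.

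\medskip
For $g(r)=r$, this holds if $F$ has two wells and exactly two inflection points. Indeed, $F'$ then has one local maximum and one local minimum, and the latter is negative.

\head{Theorem 4.2} {\em Assume {\bf (A1)}--{\bf (A6)}, and let $\sigma=0$ and $B=0$. Then, for every solution, there is a steady state $(\mu_\infty,\rho_\infty)$ with $\mu_\infty=(Z_\infty/G(\rho_\infty))^{1/2}>0$ such that, as $t\to\infty$,
\begin{gather*}
\mu(t)\to\mu_\infty\ \text{ in }V\cap\Li,\\
\rho(t)\to\rho_\infty\ \text{ a.e. in }\Omega\text{ and in }L^p(\Omega)\text{ for every }p<\infty .
\end{gather*}}

\head{Proof} Equation \eqref{s2} now reads
\begin{equation}\label{ode}
\pt\rho=g'(\rho)\,(\mu-\varphi(\rho)).
\end{equation}
The function $\varphi$ is analytic, and $\varphi(0+)=-\infty$, $\varphi(1-)=+\infty$. In particular, it has only finitely many critical points in $[\rho_*,\rho^*]$. In the first three steps we show that the continuous function $m$ converges. Suppose that it does not.

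\step1 We choose a nondegenerate compact interval $I\subset(\liminf m,\limsup m)$ that contains neither $\varphi(\rho_*)$, nor $\varphi(\rho^*)$, nor any critical value of $\varphi$ on $[\rho_*,\rho^*]$. Then $I\subset(0,\infty)$. The set $\varphi^{-1}(I)\cap[\rho_*,\rho^*]$ is a disjoint union of compact intervals $z_1(I),\dots,z_\ell(I)$, where the $z_j$ are analytic branches of $\varphi^{-1}$. Moreover, there are time intervals $J_n=[s_n,t_n]$ with $s_n\to\infty$ and $m(J_n)=I$.

We show that the volume fractions of the branches freeze on $J_n$. Let $\chi_j\in C^1[0,1]$ be equal to $1$ near $z_j(I)$, and to $0$ near $z_i(I)$ for $i\ne j$. There is some $\eta>0$ such that $\operatorname{dist}(\varphi(r),I)\ge2\eta$ whenever $r\in[\rho_*,\rho^*]$ and $\chi_j'(r)\ne0$.

For large $n$, \eqref{decay} gives $|\mu-m|\le\eta$ in $\Omega\times J_n$. By \eqref{ode}, $|\pt\rho|$ is then bounded below by a positive constant wherever $\chi_j'(\rho)\ne0$. Hence
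\[
\Bigl|\frac d{dt}\iO\chi_j(\rho)\Bigr|\le c\,\|\pt\rho\|^2\quad\text{a.e. on }J_n .
\]
By \eqref{diss}, the oscillation of $\iO\chi_j(\rho)$ on $J_n$ tends to zero. Passing to a subsequence, we obtain numbers $\nu_1,\dots,\nu_\ell$ such that
\begin{equation}\label{freeze}
\sup_{t\in J_n}\Bigl|\iO\chi_j(\rho(t))-\nu_j\Bigr|\to0\quad\text{for }j=1,\dots,\ell .
\end{equation}

\step2 Fix $\lambda\in I$, and choose $\tau_n\in J_n$ with $m(\tau_n)=\lambda$. By \eqref{ode} and \eqref{decay}, $\varphi(\rho(\tau_n))\to\lambda$ in $H$. The continuous function
\[
\zeta(r)=a(r)-\sum_{j=1}^\ell\chi_j(r)\,a(z_j(\lambda))
\]
vanishes at every zero of $\varphi-\lambda$ in $[\rho_*,\rho^*]$. Thus, for every $\delta>0$, we have $|\zeta|\le\delta+c_\delta|\varphi-\lambda|$ on that interval. It follows that $\iO\zeta(\rho(\tau_n))\to0$. Combining this with \eqref{freeze} and \eqref{constraint}, we obtain
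\begin{equation}\label{degenerate}
\lambda^2\sum_{j=1}^\ell\nu_j\,a(z_j(\lambda))=Z_\infty\quad\text{for every }\lambda\in I .
\end{equation}

\step3 Each $z_j$ extends analytically to $(0,\max I]$, with values in $(0,1)$. To see this, let $U$ be the maximal open interval that contains $z_j(I)$ and on which $\varphi>0$ and $\varphi'\ne0$. Consider the endpoint of $U$ at which $\varphi$ approaches $\inf_U\varphi$. This endpoint is neither $0$ nor $1$, because $\varphi(0+)=-\infty$ and $\varphi(1-)=+\infty$. It is not a local maximum point, so by {\bf (A6)} it is not a critical point with a positive value. Hence $\inf_U\varphi=0$, and the inverse of $\varphi|_U$ is the required extension.

By the identity theorem, \eqref{degenerate} holds for all $\lambda\in(0,\max I]$. Since $a$ is bounded, letting $\lambda\searrow0$ gives $Z_\infty=0$. This contradicts Theorem 2.1. Therefore $m(t)$ has a limit $\mu_\infty$, which is positive by \eqref{constraint}. By \eqref{decay}, $\mu(t)\to\mu_\infty$ in $V\cap\Li$.

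\step4 For almost every $x$, the function $r(t)=\rho(x,t)$ takes values in $[\rho_*,\rho^*]$ and solves
\[
r'=g'(r)\,(\mu_\infty-\varphi(r))+e(t),\qquad\text{where }\operatorname*{ess\,sup}_{s>t}|e(s)|\to0\text{ as }t\to\infty .
\]
Suppose that $\liminf r<\limsup r$. Then there is a level $r_0$ strictly between these two numbers with $\varphi(r_0)\ne\mu_\infty$. For large times, $r'$ has a fixed strict sign whenever $r$ is close to $r_0$. Thus $r$ cannot cross $r_0$ in both directions, a contradiction.

Hence $r(t)$ has a limit $\rho_\infty(x)$, and the equation forces $\varphi(\rho_\infty(x))=\mu_\infty$. Dominated convergence gives convergence in $L^p(\Omega)$, and \eqref{constraint} gives the formula for $\mu_\infty$.\qed

\medskip
For the standard nonlinearities, the two theorems combine as follows.

\head{Corollary 4.3} {\em Let $g(r)=r$ and $\varepsilon\ge0$, let $F$ be given by \eqref{log}, and assume {\bf (A4)}--{\bf (A5)}. Suppose that $\sigma>0$, or that $B=0$, or that $c_0<2$. Then every solution converges in $H\times H$ to a single steady state with a strictly positive chemical potential.}

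\head{Proof} Assumptions {\bf (A1)}--{\bf (A3)} are clearly satisfied, and
\[
F''(r)=\frac1{r(1-r)}-2c_0 .
\]
If $\sigma>0$ or $c_0<2$, Theorem 4.1 applies. It remains to consider $\sigma=0$, $B=0$ and $c_0\ge2$. If $c_0=2$, the only critical point of $F'$ is $1/2$, where $F'$ vanishes. If $c_0>2$, then $F'$ has two critical points: a local maximum in $(0,1/2)$, and a local minimum in $(1/2,1)$ with a negative value. In both cases {\bf (A6)} holds, and Theorem 4.2 applies.\qed

\head{Remark 3} Identity \eqref{degenerate} is the analogue of the degeneracy excluded by hypothesis in \cite{AB,NP}. If mass is conserved, the corresponding identity is $\sum_j\nu_jz_j(\lambda)=\mathrm{const}$. It does hold, with equal weights, for the three roots of a cubic, which is the situation in which convergence fails in \cite{PP}. In the present model, the factor $\lambda^2$ and the positivity of $Z_\infty$ rule it out.

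Our results do not cover the case in which $\sigma=0$, $B\ne0$ and $F$ is nonconvex. Theorem 2.1 still holds there, but we do not know whether every trajectory converges.

\end{document}
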